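\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=3pt,itemsep=1pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\arb}{\mathsf{arb}}
\newcommand{\dens}{\mathsf{dens}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EX}{\mathrm{Ex}}
\newcommand{\YES}{\mathsf{Yes}}
\newcommand{\NO}{\mathsf{No}}
\newcommand{\Race}{\textup{\textsf{Race}}}
\newcommand{\Coarse}{\textup{\textsf{Coarse}}}
\newcommand{\Compare}{\textup{\textsf{Compare}}}
\newcommand{\State}{\textup{\textsf{State}}}
\newcommand{\Node}{\textup{\textsf{Node}}}
\newcommand{\Guard}{\textup{\textsf{Guard}}}
\newcommand{\Test}{\textup{\textsf{Test}}}
\newcommand{\Estimate}{\textup{\textsf{Estimate}}}
\newcommand{\algo}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

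\title{Approximating the Arboricity to Within $1+\eps$\\ with Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of degree and neighbor queries needed to estimate the arboricity $\arb(G)$ of an $n$-vertex graph $G$. Eden, Mossel and Ron obtained an $O(\log^2 n)$-approximation with $(n/\arb(G))\cdot\poly(\log n)$ queries, and Dai, Ghaffari and Portmann reduced the approximation factor to a constant. We give a $(1+\eps)$-approximation that succeeds with probability $9/10$ and makes $2^{\poly(1/\eps)}\cdot n/\arb(G)$ queries in expectation. For every fixed $\eps$, this is optimal up to a constant factor. We also prove that the factor $2^{\poly(1/\eps)}$ cannot be avoided: $2^{\Omega(\eps^{-1/4})}\cdot n/\arb(G)$ queries are necessary.
\end{abstract}

\section{Introduction}

The arboricity $\arb(G)$ of a graph $G=(V,E)$ is the least number of forests whose union is $G$. Up to an additive constant it equals the maximum subgraph density $\dens(G)=\max_{\emptyset\ne S\subseteq V}|E(S)|/|S|$, where $E(S)$ is the set of edges inside $S$. It governs the complexity of subgraph listing~\cite{CN}, of distributed symmetry breaking~\cite{BE}, and of sublinear-time counting~\cite{ERS}.

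The arboricity can be computed in polynomial time~\cite{Gab}. We work in the incidence-list model, where an algorithm knows $n=|V|$ and may ask for the degree of a vertex or for its $i$th neighbor. In this model, edge sampling gives a $(1+\eps)$-approximation of the density with $n\cdot\poly(\log n,1/\eps)$ queries~\cite{BHNT,MTVV}. Eden, Mossel and Ron~\cite{EMR} showed that $O(n\log^3n/\arb(G))$ queries suffice for a factor of $O(\log^2n)$. Adapting a construction of~\cite{BHNT}, they also showed that a factor of $k$ requires $\Omega(n/(k\cdot\arb(G)))$ queries. Dai, Ghaffari and Portmann~\cite{DGP} then achieved an unspecified constant factor with $(n/\arb(G))\cdot\poly(\log n)$ queries. They left the best constant open, and remarked that even coming close to $2$ may need new ideas. This leaves the following question.

\medskip
\emph{How accurately can the arboricity be estimated with about $n/\arb(G)$ queries?}
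\medskip

We show that every constant accuracy is attainable, and that no logarithmic factors are needed.

\begin{thm}\label{thm:upper}
There is an algorithm $\Estimate(G,\eps)$ that, for every $\eps\in(0,1/2]$ and every graph $G$ with at least one edge, returns with probability at least $9/10$ a value $\widehat\alpha$ satisfying
\[
\arb(G)/(1+\eps)\le\widehat\alpha\le\arb(G).
\]
Its expected query complexity is $2^{O(\eps^{-7}\log(1/\eps))}\cdot n/\arb(G)$.
\end{thm}

For fixed $\eps$ this matches the lower bound of~\cite{BHNT,EMR}. The median of $O(\log n)$ runs has error probability $1/\poly(n)$ and uses $O_\eps(n\log n/\arb(G))$ queries in expectation. One might hope for a polynomial dependence on $1/\eps$. Our second theorem rules this out.

\begin{thm}\label{thm:lower}
Let $\eps>0$ be sufficiently small, let $\alpha\ge2^{\eps^{-1/4}}$, and let $n\ge2\alpha/\eps$. Consider an algorithm that returns a $(1+\eps)$-approximation of the arboricity, with probability at least $2/3$, on all $n$-vertex graphs with arboricity in $[\alpha/2,2\alpha]$. On some such graph its expected query complexity is $2^{\Omega(\eps^{-1/4})}\cdot n/\alpha$.
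\end{thm}

Taking $\alpha=\sqrt n$ and $\eps=(2/\log_2n)^4$ shows that even $(n/\arb(G))\cdot\poly(\log n,1/\eps)$ queries do not suffice. In the range of Theorem~\ref{thm:lower}, the query complexity is therefore $2^{(1/\eps)^{\Theta(1)}}\cdot n/\arb(G)$. We do not determine the exponent of $1/\eps$, which our bounds place between $1/4$ and $7+o(1)$.

\subsection{A high-level description of the algorithm}

The main task is to separate $\dens(G)\le\alpha$ from $\dens(G)>(1+\eps)\alpha$. We start recursive random processes at $O_\eps(n/\alpha)$ random vertices. In the first case the average running time of a process is $O_\eps(1)$. In the second, $\Omega(\eps\alpha)$ vertices have a process that runs forever with probability $\Omega_\eps(1)$.

\paragraph{Running times as layers.}
Let the process of $v$ sample each neighbor $u$ at rate about $1/\alpha$, and then run the process of $u$ against a fresh copy of itself until one of the two halts. An edge costs the \emph{minimum} of two running times, and a sum of minima over the edges is at most $\dens(G)$ times the corresponding sum over the vertices. So the average running time is constant when $\dens(G)\le\alpha$. Moreover, a vertex whose process halts has only $O(\alpha)$ slower neighbors in expectation. This already gives a constant-factor approximation, and a random orientation of the edges with out-degrees $O(\alpha)$.

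\paragraph{Going beyond peeling.}
Peeling measures the degeneracy, which can be almost twice the arboricity. To do better we split each edge between its endpoints. We let the endpoints of an edge call each other at a high rate, and let the edge make them halt at a slightly lower rate. The cost is then controlled by a quadratic form in the numbers $\psi_v=\EX[\sqrt{Z_v}]$, where $Z_v$ is the running time of $v$. For our rates, the term of an edge $\{u,v\}$ is at most about $\min\{\psi_u^2,\psi_v^2\}$, so the processes are cheap whenever $\dens(G)\le\alpha$. Conversely, if the processes halt, then comparing their running times lets us charge the edges to their endpoints so that no vertex pays much more than $\alpha$.

\paragraph{Learning the rates.}
Some charges are negative, so one such computation certifies nothing. We therefore work in rounds, and each edge adjusts its own rates multiplicatively until both of its accumulated charges are essentially nonnegative. Since the accounting is per edge, the number of rounds does not depend on $n$. Each round multiplies the average cost by a function of $\eps$ alone.

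\paragraph{Handling large degrees.}
An edge treated in this way leaves a small negative residue at its endpoints, so a vertex can afford only $\poly(1/\eps)\cdot\alpha$ such edges. Every edge first passes two filters, during which it is charged entirely to its tail. The first lets through $2^{\poly(1/\eps)}\cdot\alpha$ incoming edges per vertex. The second is a tournament among these edges, and lets through $\poly(1/\eps)\cdot\alpha$ of them.

\subsection{Comparing our results to previous work}

The algorithms of~\cite{EMR,DGP} simulate peeling. We take from them the outer scheme of sampling about $n/\alpha$ vertices and rejecting when a query budget is exceeded. Interleaving recursive calls, so that a fast call can cut off a slow one, is the central idea of~\cite{DGP}. Our procedure $\Coarse$ is a variant of that idea. Bounding the cost of a recursive local procedure on average over its starting point goes back at least to~\cite{YYI}.

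Certifying low density by a fractional orientation is the linear programming duality of~\cite{Cha}. Our score updates are multiplicative weights~\cite{AHK}, and replacing a flow problem by a sequence of reweighted quadratic problems is familiar from~\cite{CKMST}. What we add is a local version of this approach, with a number of rounds independent of $n$, in which running times replace the solutions of linear systems.

Our hard instances are paths overlaid with a light complete graph. They are modeled on those of Jin, Musco, Sidford and Singh~\cite{JMSS} for estimating the spectrum from nonadaptive random walks; see~\cite{PWYY,LLY} for later work on that problem. We handle adaptive queries by comparing the likelihoods of arbitrary explored trees.

\section{Preliminaries}\label{sec:prel}

Graphs are simple, $\Gamma(v)$ is the set of neighbors of $v$, and $d(v)=|\Gamma(v)|$. The formula $\arb(G)=\max_{|S|\ge2}\lceil|E(S)|/(|S|-1)\rceil$ of Nash-Williams~\cite{NW} gives
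\begin{equation}\label{eq:NW}
\dens(G)\le\arb(G)\le\dens(G)+2 .
\end{equation}
For nonnegative numbers $(a_v)_{v\in V}$, integrating over the level sets $\{v:a_v>t\}$ gives
\begin{equation}\label{eq:min}
\sum_{\{u,v\}\in E}\min\{a_u,a_v\}\le\dens(G)\sum_{v\in V}a_v .
\end{equation}

\paragraph{Processes.}
A \emph{process} is a randomized program that runs in steps, each making at most one query. Different invocations use independent randomness. The \emph{time} $Z_x\in\{1,2,\dots,\infty\}$ of a process $x$ is its number of steps, including those of the processes it invokes. We use the convention $\infty+1=\infty$, and write
\[
F_x(t)=\Pr[Z_x\ge t],\qquad\psi_x=\EX\big[\sqrt{Z_x}\big].
\]
If $Z_x'$ is an independent copy of $Z_x$, then $\min\{Z_x,Z'_x\}\le\sqrt{Z_xZ'_x}$, so
\begin{equation}\label{eq:psi}
\EX[\min\{Z_x,Z'_x\}]\le\psi_x^2\le\EX[Z_x].
\end{equation}

The process $\Race_k(x,y)$ runs in blocks, each consisting of $k$ steps of $x$ and one step of $y$, where a halted process idles. It stops after the first block in which one of them halts. Its time $Z=(k+1)\min\{\lceil Z_x/k\rceil,Z_y\}$ satisfies
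\begin{equation}\label{eq:race}
\min\{Z_x,Z_y\}\le Z\le k+1+(1+1/k)\min\{Z_x,kZ_y\}.
\end{equation}

\paragraph{Truncation.}
Each of our recursive processes takes a step before its first recursive invocation, and its time is nondecreasing in the times of these invocations. If invocations at recursion depth $d$ are replaced by a single step, the resulting times increase with $d$ and converge to the true times. Hence an upper bound on the time of a process, increasing in the times of its recursive invocations, remains valid when all times are truncated at the same depth. When solving such recursive inequalities we may therefore assume that expectations are finite, and then apply monotone convergence.

\section{The algorithm}

Until Section~\ref{sec:search} we fix a threshold $\alpha>0$. We first give a constant-factor procedure, and then build on it the procedure $\Test$, which has accuracy $1+\eps$.

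\subsection{The procedure \textsf{Coarse}}

\algo{$\Coarse(v)$
\begin{enumerate}
\item Query $d(v)$, and draw $N$ from the Poisson distribution with mean $d(v)/(16\alpha)$.
\item Repeat $N$ times: query a uniform neighbor $u$ of $v$, and run $\Race_1(\Coarse(u),\Coarse(v))$.
\end{enumerate}}

Let $X_v$ be the time of $\Coarse(v)$. To \emph{orient} an edge $\{u,v\}$, run $\Race_1(\Coarse(u),\Coarse(v))$. The endpoint with the smaller time is the \emph{tail} and the other is the \emph{head}, with ties broken by vertex names. We write $u\to v$ when $u$ is the tail.

\begin{clm}\label{clm:coarse}
Let $\rho=\dens(G)$.
\begin{enumerate}
\item If $\rho\le2\alpha$, then $\sum_v\EX[X_v-1]\le n\rho/\alpha$, and every vertex is the tail of at most $27\alpha$ edges in expectation.
\item If $\rho\ge64\alpha$, then at least $\rho$ vertices $v$ satisfy $\Pr[X_v=\infty]\ge1/2$.
\end{enumerate}
\end{clm}

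\begin{proof}
Let $\Sigma=\sum_v\EX[X_v-1]$. By~\eqref{eq:min},
\[
\Sigma\le\frac{2}{16\alpha}\sum_{\{u,v\}\in E}\big(1+2\min\{\EX[X_u],\EX[X_v]\}\big)\le\frac{\rho}{8\alpha}(3n+2\Sigma).
\]
For $\rho\le2\alpha$, truncation gives $\Sigma\le n\rho/\alpha$.

Write $p_v(t)=\Pr[X_v\ge t]$. The number of races of $v$ in which both participants have time at least $t$ is Poisson, and any such race forces $X_v\ge t+1$. Thus
\begin{equation}\label{eq:coarse}
p_v(t+1)\ge1-\exp\Big(-\frac{p_v(t)}{16\alpha}\sum_{u\in\Gamma(v)}p_u(t)\Big).
\end{equation}
Consequently $\sum_{u\in\Gamma(v)}p_u(t)\le16\alpha\cdot\frac{-\ln(1-z)}{z}$ for every $z$ with $p_v(t+1)<z<p_v(t)$. When $\rho\le2\alpha$, the time $X_v$ is almost surely finite, so the expected out-degree of $v$ is at most
\[
\sum_{t}\big(p_v(t)-p_v(t+1)\big)\sum_{u\in\Gamma(v)}p_u(t)\le16\alpha\int_0^1\frac{-\ln(1-z)}{z}\,dz=\frac{16\pi^2}{6}\alpha\le27\alpha .
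\]
For the second item, a densest set $S$ induces a subgraph of minimum degree at least $\rho$, so $|S|\ge\rho$. If $p_v(t)\ge1/2$ throughout $S$, then~\eqref{eq:coarse} gives $p_v(t+1)\ge1-1/e\ge1/2$ throughout $S$. The item follows by induction on $t$.
\end{proof}

\subsection{The procedures \textsf{State}, \textsf{Node}, \textsf{Guard} and \textsf{Test}}

Let $c=\max\{1000,\lceil110/\eps\rceil\}$, and set
\begin{gather*}
\eta=1/c,\qquad T=c^5,\qquad J=c^4,\qquad\delta=c^{-11},\qquad\gamma=\eta^3/2,\\
\sigma=1+5\eta^2,\qquad M=c^{7c^2},\qquad m=c^2M,\qquad K=27c^4m^3 .
\end{gather*}

\paragraph{Comparing two processes.}
Let $Y_{x,k}$ be the $k$th largest of $m$ independent copies of $Z_x$. Running $m$ copies of $x$ in round robin until fewer than $k$ remain finds $Y_{x,k}$ in time $mY_{x,k}$. Bounding $Y_{x,2}$ by the sum of all pairwise minima and using~\eqref{eq:psi}, we get
\begin{equation}\label{eq:second}
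\EX[Y_{x,k}]\le m^2\psi_x^2/2\qquad\text{for }k\ge2.
\end{equation}

\algo{$\Compare(x,y,r)$, for processes $x,y$ and a number $\sqrt\delta\le r\le1/\sqrt\delta$
\begin{enumerate}
\item Draw $(k,j)\in\{2,\dots,M\}^2$ with probability proportional to $\omega(k,j)=\min\{1/(rk^2),\,r/j^2\}$.
\item Find $Y_{x,k}$, and then run $m$ copies of $y$ for $Y_{x,k}$ steps each.
\item If $Y_{x,k}\le Y_{y,j}$, then $x$ \emph{loses}. Otherwise $y$ loses.
\end{enumerate}}

\paragraph{Nodes and states.}
There are $T$ rounds. A vertex $v$ has $J+1$ \emph{nodes}: a main node, also denoted $v$, and \emph{buckets} $v_0,\dots,v_{J-1}$. In round $i$, each node $x$ has a process $\Node_i(x)$, and each vertex $v$ has a further process $\Guard_i(v)$. When the round is understood, we denote these processes by $x$ and $v_*$.

In each round an edge has a random \emph{state}. The state consists of an orientation $u\to v$ and one of three types. It offers \emph{actions} to some nodes of $u$ and $v$, at the following rates. Here $f(s)=\min\{1,\delta e^{\gamma\max\{s,0\}}\}$.
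\begin{description}
\item[Type I.] Node $u$ calls $\Race_c(u,v_*)$ at rate $\sigma$.
\item[Type II,] with a counter $j\in\{0,\dots,J-1\}$. Node $u$ calls $v_j$ at rate $\sigma$. Node $v_j$ calls $u$ at rate $\sigma(1+\eta)$, and halts at rate $1$.
\item[Type III,] with scores $s_u,s_v$. Let $f_u=f(s_u)$ and $f_v=f(s_v)$. Nodes $u$ and $v$ each call the other at rate $\sigma(c+\frac12)\sqrt{f_uf_v}$. Each $x\in\{u,v\}$ halts at rate $(c-\eta)f_x$.
\end{description}
The rates that one state offers to one node sum to at most $3c$. In addition, a node $x$ has a base halting rate $h_x$, equal to $(1+100\eta)\alpha$ for a main node and to $2c^2\alpha$ for a bucket. All calls are to processes of the same round.

\algo{$\Node_i(x)$, for a node $x$ of a vertex $v$
\begin{enumerate}
\item Query $d(v)$, and repeat the following iteration.
\item With probability $h_x/(h_x+3c\,d(v))$, halt. Otherwise query a uniform neighbor $u$ of $v$, and invoke $\State_i(\{u,v\})$. Perform at most one of the actions that the returned state offers to $x$, choosing an action of rate $w$ with probability $w/(3c)$.
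\end{enumerate}}

\algo{$\Guard_i(v)$
\begin{enumerate}
\item Query $d(v)$, and draw $N$ from the Poisson distribution with mean $d(v)/(K\alpha)$.
\item Repeat $N$ times: query a uniform neighbor $u$ of $v$, and invoke $\State_i(\{u,v\})$. If the state has type I and tail $u$, run $m$ copies of $\Node_i(u)$ in round robin to find $Y_{u,2}$.
\end{enumerate}}

The procedure $\State$ samples the history of an edge from scratch each time it is invoked. The \emph{charges} in its description are used only in the analysis.

\algo{$\State_1(e)$: orient $e$ and return type I.

\smallskip
$\State_{i+1}(e)$: invoke $\State_i(e)$, obtaining a state with orientation $u\to v$. Update it by the following \emph{trial}, which uses the processes of round $i$, and return the result.
\begin{description}
\item[Type I.] Find $Y_{u,2}$, and run $v_*$ for $Y_{u,2}$ steps. If $Z_{v_*}\ge Y_{u,2}$, charge $1$ to $u$. Otherwise move to type II with counter $0$.
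\item[Type II.] Run $\Compare(u,v_j,1)$. If $u$ loses (a \emph{down move}), charge $2$ to $u$ and set the counter to $\max\{j-1,0\}$. Otherwise (an \emph{up move}) set it to $j+1$. If it reaches $J$, move to type III with $s_u=s_v=0$.
\item[Type III.] Run $\Compare(u,v,\sqrt{f_u/f_v})$. Let $\xi_x=c+1$ for the loser and $\xi_x=-c$ for the other endpoint. For each $x\in\{u,v\}$, charge $f_x\cdot(\xi_x+\eta)$ to $x$, and then add $\xi_x$ to $s_x$.
\end{description}}

\algo{$\Test(G,\alpha)$
\begin{enumerate}
\item Draw $s=\lceil3c^5m^2n/\alpha\rceil$ vertices uniformly and independently.
\item For each drawn vertex, each of its nodes $x$, and each $i\le T$, run $\Race_1(\Node_i(x),\Node_i(x))$.
\item Return $\YES$ if all races finish within a total of $6sK^{5T}$ steps. Otherwise stop at that point and return $\NO$.
\end{enumerate}}

The outcome of a trial is determined by comparing independent times. We \emph{define} it by these comparisons even if the times are infinite. Thus every edge has a well-defined random history of $T$ trials, and $\State_i$ returns the corresponding state whenever it halts. In the same way, we view an invocation of a node or a guard as a sequence of independent, identically distributed iterations, whose durations may be infinite.

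For a node $x$ and a fixed round, let $w_x(A)$ be the expected rate offered to the call $A$, summed over the incident edges. Let $\kappa_x$ be $h_x$ plus the corresponding sum of halting rates. In one iteration, $x$ performs $A$ or halts with probabilities $w_x(A)$ and $\kappa_x$, each divided by $h_x+3c\,d(v)$.

\subsection{A road-map of the analysis}

Section~\ref{sec:correct} shows that if almost all processes are very likely to halt, then the charges form a fractional orientation with out-degrees close to $\alpha$. Claim~\ref{clm:round} bounds the charge of a vertex from above, Claim~\ref{clm:edge} bounds the charge of an edge from below, and Claims~\ref{clm:guard} and~\ref{clm:bucket} analyze the two filters. Section~\ref{sec:cost} bounds the cost when $\dens(G)\le\alpha$. Section~\ref{sec:search} searches for $\alpha$.

Throughout Sections~\ref{sec:correct} and~\ref{sec:cost} we assume that $\dens(G)\le2\alpha$, so that the first item of Claim~\ref{clm:coarse} applies.

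\subsection{Correctness}\label{sec:correct}

Let $H=\sum_{k=2}^M1/k$. For a process $x$ and a nonnegative function $g$ on $\{1,2,\dots,\infty\}$, define
\[
\langle g\rangle_x=\frac1H\sum_{k=2}^M\frac{m}{k^2}\,\EX[g(Y_{x,k})].
\]

\begin{clm}\label{clm:compare}
The following hold for all processes $x$ and $y$.
\begin{enumerate}
\item In $\Compare(x,y,r)$,
\[
\langle F_y\rangle_x\ge2(1-\eta^2)\,r\Pr[x\text{ loses}]\quad\text{and}\quad\langle F_x\rangle_y\ge2(1-\eta^2)\,r^{-1}\Pr[y\text{ loses}].
\]
\item $\langle F_xF_y\rangle_x\ge(1-\eta^2)\Pr[Z_y\ge Y_{x,2}]$.
\item If $F_x(\infty)\le\eta^2/m$, then $O_x(t)=\frac{F_x(t+1)}{1-F_x(t+1)}$ satisfies $\langle O_x\rangle_x\le1+3\eta^2$.
\end{enumerate}
\end{clm}

\begin{proof}
We first bound $\Omega=\sum_{k,j}\omega(k,j)$, assuming by symmetry that $r\ge1$. The function $\omega(k,\cdot)$ is nonincreasing and has integral $2/k$ over $(0,\infty)$. Hence $\sum_{j=2}^M\omega(k,j)\ge2/k-2/k^2-r/M$. Summing over $2\le k\le M/r$ gives $\Omega\ge2H-2\ln r-5$. Since $2\ln r\le11\ln c$ and $H\ge7c^2\ln c-1$, we obtain $\Omega\ge2(1-\eta^2)H$.

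For every $t$ we have $\sum_{j=1}^m\Pr[Y_{y,j}\ge t]=mF_y(t)$. Using $\omega(k,j)\le1/(rk^2)$,
\[
\Pr[x\text{ loses}]\le\frac1{\Omega r}\sum_{k=2}^M\frac{m}{k^2}\EX[F_y(Y_{x,k})]=\frac{H}{\Omega r}\langle F_y\rangle_x .
\]
The bound for $y$ follows in the same way from $\omega(k,j)\le r/j^2$. This proves the first item.

Realize $Y_{x,k}$ as $\max\{t:F_x(t)\ge U_k\}$, where $U_k$ is the $k$th smallest of $m$ uniform points in $(0,1)$. Then
\[
F_x(Y_{x,k})\ge U_k,\qquad F_x(Y_{x,k}+1)\le\max\{U_k,F_x(\infty)\}.
\]
The variable $U_k$ has the Beta$(k,m-k+1)$ distribution, so $\EX[U_k]=\frac k{m+1}$ and $\EX[\frac{U_k}{1-U_k}]=\frac k{m-k}$.

Both $U_k$ and $F_y(Y_{x,k})$ are nondecreasing functions of $U_k$, and so are nonnegatively correlated. Therefore $\EX[F_x(Y_{x,k})F_y(Y_{x,k})]\ge\frac{k}{m+1}\Pr[Z_y\ge Y_{x,2}]$ for $k\ge2$, which gives the second item. For the third, $2\le k\le\eta^2m$ implies
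\[
\EX[O_x(Y_{x,k})]\le\frac k{m-k}+\frac{2\eta^2}m\le(1+3\eta^2)\frac km.\qedhere
\]
\end{proof}

\begin{dfn}
A vertex is \emph{good} if $F_x(\infty)\le\eta^2/m$ for each of its nodes $x$ in each of the $T$ rounds. Otherwise it is \emph{bad}.
\end{dfn}

\begin{clm}\label{clm:round}
Let $v$ be good, and consider the trials of one round on the edges incident to $v$.
\begin{enumerate}
\item The expected total charge to $v$ is at most $(1+100\eta)\alpha$.
\item Among edges with head $v$ and counter $j$, the expected number of up moves times $1+2\eta$, minus the expected number of down moves, is at most $2c^2\alpha$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $x$ be a node of $v$, and let $S(t)=\sum_Aw_x(A)F_A(t)$. With probability $S(t)/(S(t)+\kappa_x)$, a call of time at least $t$ precedes the first halting action. In that case $Z_x\ge t+1$. Hence $S\le\kappa_xO_x$, and the third item of Claim~\ref{clm:compare} gives
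\[
\sum_Aw_x(A)\langle F_A\rangle_x\le(1+3\eta^2)\kappa_x\le\sigma(1-\eta^2)\kappa_x .
\]
We bound the left side from below, edge by edge and state by state, using the first two items of Claim~\ref{clm:compare}. For a race we use $F_{\Race_c(y,z)}\ge F_yF_z$, which follows from~\eqref{eq:race}. After dividing by $\sigma(1-\eta^2)$ and subtracting the halting rates offered by the edges, we obtain $\sum_{e\ni v}\EX[g_e]\le h_x$. Here $g_e$ is the following function of the trial on $e$, and is $0$ in the cases not listed:
\[
\begin{array}{ll}
\text{type I, $x$ the main node of the tail:}&\mathbf 1[\text{the edge stays in type I}],\\
\text{type II, $x$ the main node of the tail:}&2\cdot\mathbf 1[x\text{ loses}],\\
\text{type II, $x$ the bucket used by the edge:}&2(1+\eta)\cdot\mathbf 1[x\text{ loses}]-1,\\
\text{type III, $x$ a main node:}&(2c+1)f_x\cdot\mathbf 1[x\text{ loses}]-(c-\eta)f_x .
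\end{array}
\]
In the last line, the ratio $\sqrt{f_u/f_v}$ in the comparison turns $\sqrt{f_uf_v}$ into $f_x$ at both endpoints. For a main node, $g_e$ is exactly the charge. For a bucket, it is $1+2\eta$ on an up move and $-1$ on a down move.
\end{proof}

\begin{clm}\label{clm:guard}
For every vertex $v$ and every round, the expected number of edges with head $v$ that leave type I in this round is at most $K\alpha$.
\end{clm}

\begin{proof}
Let $\pi_u$ be the probability that $\{u,v\}$ has type I and tail $u$ in this round. Consider the measure $\lambda(\cdot)=\frac1{K\alpha}\sum_u\pi_u\Pr[Y_{u,2}\in\cdot\,]$ on $\{1,2,\dots,\infty\}$, and let $\Lambda(t)=\lambda(\{t':t'\ge t\})$. The values $Y_{u,2}$ generated by the guard form a Poisson process with intensity $\lambda$. If $Z_{v_*}<t$, then none of them is at least $t$, so $\Pr[Z_{v_*}<t]\le e^{-\Lambda(t)}$. The expectation in question is thus at most
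\[
K\alpha\sum_{t\le\infty}\lambda(\{t\})e^{-\Lambda(t)}\le K\alpha\int_0^\infty e^{-z}dz=K\alpha.\qedhere
\]
\end{proof}

\begin{clm}\label{clm:bucket}
If $v$ is good, then the expected number of edges incident to $v$ that ever reach type III is at most $2c^8\alpha$.
\end{clm}

\begin{proof}
Let $N_j$ be the expected number of up moves from counter $j$, summed over all rounds and all edges with head $v$. Claim~\ref{clm:guard} gives $N_0\le T^2K\alpha$. For $j\ge1$, an edge makes at most as many down moves from $j$ as up moves from $j-1$. Summing the second item of Claim~\ref{clm:round} over the rounds yields $(1+2\eta)N_j\le N_{j-1}+2c^2T\alpha$. Hence
\[
N_{J-1}\le(1+2\eta)^{-(J-1)}T^2K\alpha+c^3T\alpha\le(1+c^3)T\alpha,
\]
because $(1+2\eta)^{J-1}\ge e^{c^3}\ge c^{22c^2}\ge TK$. The edges with tail $v$ add at most $27\alpha$.
\end{proof}

Define the \emph{load} $L_x(e)$ of an edge $e$ on an endpoint $x$ as its total charge to $x$ in the $T$ trials, plus $\delta cT$ if $e$ reaches type III.

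\begin{clm}\label{clm:edge}
For every history of an edge $e=\{u,v\}$, both loads are nonnegative, and $L_u(e)+L_v(e)\ge(1-2\eta)T$.
\end{clm}

\begin{proof}
Let $T_1,T_2,T_3$ be the numbers of trials of the three types. Charges of types I and II are nonnegative. Those of type I total at least $T_1-1$. The number of up moves exceeds the number of down moves by at most $J$, so those of type II total at least $T_2-J$.

For type III, let $\Phi(s)=\int_0^sf$. Since $\ln f$ is $\gamma$-Lipschitz and $\gamma(c+1)^2\le\eta$, for $\xi\in\{c+1,-c\}$ we have
\[
\Phi(s+\xi)-\Phi(s)\le f(s)\frac{e^{\gamma\xi}-1}{\gamma}\le f(s)(\xi+\gamma\xi^2)\le f(s)(\xi+\eta).
\]
So the charges of type III to $x$ total at least $\Phi(s_x)$, where $s_x\ge-cT$ is the final score. As $f=\delta$ on the negative axis and $f=1$ beyond $\ln(1/\delta)/\gamma$,
\[
\Phi(s_x)+\delta cT\ge\max\{0,\;s_x-\ln(1/\delta)/\gamma\}.
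\]
This proves nonnegativity. Finally, $s_u+s_v=T_3$, so the two loads fall short of $T$ by at most
\[
1+J+2\ln(1/\delta)/\gamma=1+c^4+44c^3\ln c\le2c^4=2\eta T.\qedhere
\]
\end{proof}

\begin{clm}\label{clm:no}
If $(1+105\eta)\alpha<\dens(G)\le2\alpha$, then $\Test(G,\alpha)$ returns $\NO$ with probability at least $2/3$.
\end{clm}

\begin{proof}
By Claims~\ref{clm:round} and~\ref{clm:bucket}, a good vertex $v$ satisfies
\[
\sum_{e\ni v}\EX[L_v(e)]\le T(1+100\eta)\alpha+\delta cT\cdot2c^8\alpha\le T(1+101\eta)\alpha .
\]
By Claim~\ref{clm:edge}, every set $S$ of good vertices therefore has
\[
|E(S)|\le\frac{1+101\eta}{1-2\eta}\,\alpha|S|\le(1+104\eta)\alpha|S|.
\]
If there are $b$ bad vertices, then at most $b|S|$ edges inside any set $S$ touch one of them. Thus $\dens(G)\le(1+104\eta)\alpha+b$, which forces $b>\eta\alpha$. For a bad vertex, one of the races of $\Test$ is infinite with probability at least $(\eta^2/m)^2$. Each drawn vertex thus produces an infinite race with probability at least $\alpha/(c^5m^2n)$, and all races are finite with probability at most $e^{-3}$.
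\end{proof}

\subsection{Bounding the query complexity}\label{sec:cost}

In this subsection $\dens(G)\le\alpha$. Let $t_i(e)$ be the expected time of $\State_i(e)$, and define
\[
C_i=n+\frac1\alpha\sum_{e\in E}t_i(e),\qquad W_i=\sum_{\text{nodes }x}\psi_{\Node_i(x)}^2 .
\]
Claim~\ref{clm:coarse} and~\eqref{eq:min} give $C_1\le5n$.

\begin{clm}\label{clm:cost}
If $C_i$ is finite, then $W_i\le K^3C_i$ and $C_{i+1}\le K^5C_i$.
\end{clm}

\begin{proof}
Fix the round $i$. By truncating the recursion among the processes of this round, we may assume that all $\psi$-values are finite. Let $b_v=1+\frac1\alpha\sum_{e\ni v}t_i(e)$, so that $\sum_vb_v\le2C_i$.

\emph{Guards.} By~\eqref{eq:psi} and~\eqref{eq:second},
\[
\psi_{v_*}^2\le\EX[Z_{v_*}]\le b_v+\frac{m^3}{K\alpha}\sum_{u\in\Gamma(v)}\Pr[u\to v]\,\psi_u^2 .
\]
Expected out-degrees are at most $27\alpha$, so the choice of $K$ gives
\begin{equation}\label{eq:guards}
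\sum_v\psi_{v_*}^2\le2C_i+\eta^4\sum_v\psi_v^2 .
\end{equation}

\emph{Nodes.} Let $x$ be a node of $v$. Its \emph{overhead} is the number of steps it takes outside its calls (including those of $\State_i$), plus $c+1$ for each race it calls. The expected number of iterations is $(h_x+3c\,d(v))/\kappa_x$, and $\kappa_x\ge h_x\ge\alpha$. By Wald's identity, the expected overhead is at most
\[
2+\frac{3c}{\alpha}\sum_{e\ni v}(c+2+t_i(e))\le4c^2b_v,
\]
and the expected number of calls $A$ is $w_x(A)/\kappa_x$. Subadditivity of the square root and~\eqref{eq:race} now give
\begin{equation}\label{eq:node}
\kappa_x\psi_x\le2c\,\kappa_x\sqrt{b_v}+\sum_Aw_x(A)\phi_A .
\end{equation}
Here $\phi_A=\psi_y$ if $A$ calls a node $y$, and $\phi_A=\sqrt{1+\eta}\,\min\{\psi_y,\sqrt c\,\psi_z\}$ if $A=\Race_c(y,z)$.

Multiply~\eqref{eq:node} by $\psi_x$, sum over all nodes, and move the halting rates offered by edges to the right. Claims~\ref{clm:coarse} and~\ref{clm:guard} imply $\kappa_x\le2cTK\alpha$. With the Cauchy--Schwarz inequality we obtain
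\begin{equation}\label{eq:quad}
\sum_xh_x\psi_x^2\le4c^2TK\alpha\sqrt{2(J+1)C_iW_i}+\sum_{e\in E}\EX[Q_e],
\end{equation}
where $Q_e$ depends on the state of $e$. For orientation $u\to v$,
\[
Q_e=\begin{cases}
\sigma\sqrt{1+\eta}\;\psi_u\min\{\psi_u,\sqrt c\,\psi_{v_*}\}&\text{in type I},\\
\sigma(2+\eta)\psi_u\psi_{v_j}-\psi_{v_j}^2&\text{in type II},\\
\sigma(2c+1)\sqrt{f_uf_v}\,\psi_u\psi_v-(c-\eta)(f_u\psi_u^2+f_v\psi_v^2)&\text{in type III}.
\end{cases}
\]

\emph{Edges.} Let $\Psi_v=\psi_v^2+c^2\sum_j\psi_{v_j}^2+c^3\psi_{v_*}^2$. We show that in every state
\begin{equation}\label{eq:Q}
Q_e\le(1+13\eta)\min\{\Psi_u,\Psi_v\}+3\eta\psi_u^2 .
\end{equation}
In type I we have $Q_e\le(1+\eta)\psi_u^2$, which suffices if $\psi_u^2\le c^3\psi_{v_*}^2$. Otherwise $\sqrt c\,\psi_{v_*}<\eta\psi_u$, so $Q_e\le3\eta\psi_u^2$.

In type II, maximizing over $\psi_{v_j}$ gives $Q_e\le(1+2\eta)\psi_u^2$, which suffices if $\psi_u\le c\psi_{v_j}$. Otherwise $\psi_{v_j}<\eta\psi_u$, and again $Q_e\le3\eta\psi_u^2$.

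In type III, let $y\le z$ be the numbers $\sqrt{f_u}\psi_u$ and $\sqrt{f_v}\psi_v$ in increasing order. Put $D=c-\eta$ and $g=\frac12+6\eta+\frac52\eta^2$, so that $\sigma(c+\frac12)=D+g$. Maximizing over $z$,
\[
Q_e=2(D+g)yz-D(y^2+z^2)\le(2g+g^2/D)\,y^2\le(1+13\eta)y^2 .
\]
Since $f\le1$, we have $y^2\le\min\{\Psi_u,\Psi_v\}$. This proves~\eqref{eq:Q}.

\emph{Summing up.} Sum~\eqref{eq:Q} over the edges, using~\eqref{eq:min}, the out-degree bound and~\eqref{eq:guards}:
\begin{align*}
\sum_e\EX[Q_e]&\le(1+13\eta)\alpha\sum_v\Psi_v+81\eta\alpha\sum_v\psi_v^2\\
&\le(1+96\eta)\alpha\sum_v\psi_v^2+(1+13\eta)c^2\alpha\sum_{v,j}\psi_{v_j}^2+3c^3\alpha C_i .
\end{align*}
Each $h_x$ exceeds the coefficient of $\psi_x^2$ here by at least $\eta\alpha$. So~\eqref{eq:quad} yields
\[
W_i\le4c^3TK\sqrt{2(J+1)C_iW_i}+3c^4C_i,
\]
and hence $W_i\le K^3C_i$.

By~\eqref{eq:second}, a trial on an edge with tail $u$ takes expected time at most $m^3\psi_u^2$. Therefore $C_{i+1}\le C_i+27m^3W_i\le K^5C_i$.
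\end{proof}

\begin{clm}\label{clm:yes}
If $\dens(G)\le\alpha$, then $\Test(G,\alpha)$ returns $\YES$ with probability at least $2/3$.
\end{clm}

\begin{proof}
Claim~\ref{clm:cost} gives $\sum_{i\le T}W_i\le K^{5T}n$. By~\eqref{eq:psi}, the races of a uniform vertex take expected time at most $2K^{5T}$. Apply Markov's inequality.
\end{proof}

On every input, $\Test$ takes at most $6sK^{5T}=2^{O(c^7\log c)}\lceil n/\alpha\rceil$ steps.

\subsection{The search procedure}\label{sec:search}

Amplifying $\Test$ at every scale would introduce a factor that grows with $n$. We avoid this by first locating the density with $\Coarse$, whose error probabilities are summable over the scales.

\algo{$\Estimate(G,\eps)$
\begin{enumerate}
\item For $\alpha=n,n/2,n/4,\dots$: if $\alpha\le c$, go to Step 2. Otherwise run $\Coarse$ with threshold $\alpha$ on $\lceil n/\alpha\rceil$ independent uniform vertices. As soon as their total time exceeds $100\lceil n/\alpha\rceil$, set $\tilde\alpha=\alpha$ and go to Step 3.
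\item Query all degrees. If $|E|\le128cn$, read the graph and return $\arb(G)$. Otherwise return $1$.
\item For $i=0,\dots,7c$: let $\alpha=128\tilde\alpha(1+\eta)^{-i}$, and take the majority of $\Theta(\log c)$ runs of $\Test(G,\alpha)$. If it is $\NO$, return $\alpha$. If no majority is $\NO$, return $1$.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\rho=\dens(G)$, and let $\tilde\alpha\ge1$ denote the last value considered in Step 1, whichever step follows. By Claim~\ref{clm:coarse} and Markov's inequality, the budget at a value $\alpha\ge\rho$ is exceeded with probability at most $\rho/(99\alpha)$. These probabilities sum to at most $2/99$. At a value $\alpha\le\rho/64$, the budget is respected with probability at most
\begin{equation}\label{eq:pass}
(1-\rho/(2n))^{n/\alpha}\le e^{-\rho/(2\alpha)}.
\end{equation}
Thus, with probability at least $0.97$, we have $\rho<128\tilde\alpha$, and also $\tilde\alpha<\rho$ if Step 3 is reached. Assume this event. If Step 2 is reached, then $|E|\le\rho n\le128cn$ and the answer is exact.

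If Step 3 is reached, then $\rho>c$, so~\eqref{eq:NW} gives $\arb(G)\le(1+2\eta)\rho$. Choose the number of runs so that a majority errs with probability at most $1/(200c)$ whenever Claim~\ref{clm:no} or~\ref{clm:yes} applies. Except with probability $0.04$, no such error occurs. The first answer is then $\YES$. Inductively, each $\YES$ at a value $\alpha$ implies $\rho\le(1+105\eta)\alpha$, so the assumption $\rho\le2\alpha$ holds at the next value. The last value is below $\rho/2$, so some answer is $\NO$. The returned value $\widehat\alpha$ satisfies
\[
\widehat\alpha<\rho\le\arb(G)\le(1+2\eta)(1+105\eta)(1+\eta)\,\widehat\alpha\le(1+110\eta)\,\widehat\alpha\le(1+\eps)\,\widehat\alpha .
\]

Step 1 makes $O(n/\tilde\alpha)$ queries, Step 2 makes $O(cn)=O(c^2n/\tilde\alpha)$, and Step 3 makes $2^{O(c^7\log c)}n/\tilde\alpha$. Finally, \eqref{eq:pass} and~\eqref{eq:NW} give $\EX[1/\tilde\alpha]=O(1/\max\{\rho,1\})=O(1/\arb(G))$.
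\end{proof}

\paragraph{Running time.}
Each level of nested interleaving multiplies the number of elapsed steps by at least $1+\eta$. With unit-cost arithmetic and sampling, a step can therefore be scheduled in amortized time $O_\eps(\log n)$. The only other work is the exact computation in Step 2, which uses~\cite{Gab} and is intended for the case $\arb(G)=O(1/\eps)$.

\section{The lower bound}

This section proves Theorem~\ref{thm:lower}. Its notation is independent of the previous section, and $[a,b]$ denotes an interval of integers. Let $\ell=\lfloor1/(5\eps)\rfloor$, which we assume to be large. Choose an even integer $s$ such that $A=2s\ell^2$ lies between $\alpha$ and $1.1\alpha$, and set
\[
B=5s\ell^2,\qquad D=\Big\lfloor\frac n{10\ell}\Big\rfloor,\qquad\beta=\frac1{4\ell+1},\qquad q=\big\lfloor2^{\ell^{1/4}/20}\big\rfloor .
\]

\subsection{The two graphs}

Let $W^0$ be the adjacency matrix of the path on $[1,\ell]$, with the additional entry $W^0(\ell,\ell)=1$. Obtain $W^1$ by deleting the edge $\{\ell-1,\ell\}$ and adding $1$ to the diagonal entries at $\ell-1$ and $\ell$. In both matrices, row $1$ sums to $1$ and every other row sums to $2$.

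For $b\in\{0,1\}$, the \emph{core} of $G^b$ consists of $\ell$ classes of $B$ vertices each. A vertex of class $i$ has $d_{ij}=s(2\ell^2W^b(i,j)+1)$ neighbors in class $j$. To realize this, identify each class with $\mathbb Z_B$ and join vertices whose difference is in $\{\pm1,\dots,\pm d_{ij}/2\}$. Core degrees lie between $A$ and $2A+s\ell\le B$.

Class $1$ receives a fixed set of labels, and the other classes together receive another fixed set, both by uniformly random bijections. Split the core \emph{labels} into $5\ell$ fixed blocks of size $A/2$. Join each block completely to $D$ \emph{padding} vertices of its own. Since $n\ge5\ell A$, this uses at most $n$ vertices, and $D\ge A/2$. The remaining vertices are isolated, and all adjacency lists are ordered at random.

\begin{clm}\label{clm:gap}
Both arboricities are between $\alpha/2$ and $2\alpha$, and $(1+\eps)\arb(G^0)<\arb(G^1)$.
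\end{clm}

\begin{proof}
The density is at most the largest load in any fractional assignment of edges to their endpoints. Assign each padding edge to its padding vertex, which gets load $A/2$. The bounds on core degrees and~\eqref{eq:NW} then give the first assertion. In $G^1$, class $\ell$ induces a subgraph of density at least $A$.

In $G^0$, view the core as a union of regular pieces: one of degree $s$ for every pair of classes (equal or not), and one of degree $A$ for every edge or loop of $W^0$. Split edges evenly, except in the piece of degree $A$ between classes $i$ and $i+1$, where class $i+1$ takes the fraction $i/(2\ell)$ of each edge. Every core vertex gets load $A(1-\frac1{2\ell})+\frac{s\ell}2=A(1-\frac1{4\ell})$. By~\eqref{eq:NW}, $\arb(G^0)\le A(1-\frac1{5\ell})$, and $\eps\le\frac1{5\ell}$.
\end{proof}

\subsection{The likelihood of an explored tree}

Let $P^b$ be the transition matrix on classes induced by moving to a uniform core neighbor. The first rows of $P^0$ and $P^1$ agree, and
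\[
P^b(i,j)=(1-\beta)W^b(i,j)/2+\beta/\ell\qquad\text{for }i\ge2 .
\]
Thus from $i\ge2$ the chain \emph{resets} to a uniform class with probability $\beta$, and otherwise follows $W^b/2$. Note that $P^0g=P^1g$ whenever $g(\ell-1)=g(\ell)$. Put
\[
w=\lceil\ell^{3/4}\rceil,\qquad\nu=150\,\ell^4\exp(-\ell^{1/4}/3).
\]
The next claim says that evidence collected along a single path reaches only $w$ classes further.

\begin{clm}\label{clm:path}
Let $1\le a\le\ell/10$, and let $\varphi_0,\dots,\varphi_k$ be nonnegative functions on $[1,\ell]$, each constant on $[a+1,\ell]$. Let $(X_t)$ be the chain $P^0$, and let $N(i)=\EX[\prod_{t=0}^k\varphi_t(X_t)\mid X_0=i]$. Then $N(i)\le e^\nu N(i')$ for all $i,i'\ge a+w$.
\end{clm}

\begin{proof}
Let $T$ be the first time at which the chain is in $[1,a]$. Given $(T,X_T)$, the expectation of the product does not depend on the starting class $i>a$. It therefore suffices to compare the laws of $(T,X_T)$ pointwise for starting classes $i\ge a+w$.

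Construct the chain from a walk following $W^0/2$ from $i$ and an independent geometric time $R\ge1$ of the first reset. Let $S$ be the time at which this walk first reaches $a$. At time $R$, start an independent copy of the chain from a uniform class. Let $T^*\ge R$ be the first time at which this copy is in $[1,a]$, and let $y^*$ be its position then. We can take $(T,X_T)=(T^*,y^*)$ when $S\ge R$, and $T=S<T^*$ otherwise. The law of $(T^*,y^*)$ does not depend on $i$.

Write $u(t)=\Pr[T^*\ge t]$, and fix $t\ge1$ and $y\le a$. The events $\{T=t,X_T=y\}$ and $\{T^*=t,y^*=y\}$ differ only inside the event $\{S<R,\ S\le t\le T^*\}$. As $R$ is memoryless, this event has probability
\begin{equation}\label{eq:err}
\sum_{r\le t}\Pr[S=r]\,(1-\beta)^r\,u(t-r).
\end{equation}
On the other hand, a reset to $y$ at time $t$ shows that $\Pr[T^*=t,y^*=y]\ge u(t)\beta/\ell$.

To compare $u(t-r)$ with $u(t)$, let $g(j)=1-(\ell-j)^2/(\ell-a)^2$ for $j\ge a$, and $g(j)=0$ for $j<a$. The average of $g$ is at least $0.6$, so on $[a+1,\ell]$,
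\[
P^0g\ge(1-\beta)g-(\ell-a)^{-2}+0.6\beta\ge(1-\beta/2)g .
\]
Since $0\le g\le g(\ell)=1$, the chain started at $\ell$ avoids $[1,a]$ for $r$ steps with probability at least $(1-\beta/2)^r$. By forcing a reset to $\ell$ at time $\max\{t-r,1\}$, we get $u(t)\ge(\beta/\ell)(1-\beta/2)^ru(t-r)$. Hence~\eqref{eq:err} is at most $(\ell/\beta)\,u(t)\,\EX[e^{-\beta S/2}]$.

The function $h(j)=\cosh(\sqrt\beta(\ell+\frac12-j))$ satisfies $\frac12W^0h=\cosh(\sqrt\beta)\,h\le e^{\beta/2}h$ on $[2,\ell]$. Optional stopping gives $\EX[e^{-\beta S/2}]\le h(i)/h(a)\le2e^{-w\sqrt\beta}$. So the two events have the same probability up to a relative error of $2(\ell/\beta)^2e^{-w\sqrt\beta}\le\nu/3$. The claim follows from $(1+\nu/3)/(1-\nu/3)\le e^\nu$.
\end{proof}

A \emph{marked tree} is a rooted tree $\tau$ in which each node is marked ``class $1$'' or ``not class $1$''. Give the root class $i$, and draw the class of each child independently from that of its parent according to $P^b$. Let $L^b_\tau(i)$ be the probability that all marks are correct. For nonnegative functions, write $g\approx_zg'$ if $e^{-z}g'\le g\le e^zg'$ pointwise.

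\begin{clm}\label{clm:tree}
Let $a_h=1+hw$, and suppose that $a_h\le\ell/10$. For every marked tree $\tau$ with $|\tau|<2^h$ nodes, there is a function $M_\tau$, constant on $[a_h,\ell]$, such that $L_\tau^b\approx_{\nu|\tau|}M_\tau$ for both $b=0$ and $b=1$.
\end{clm}

\begin{proof}
We use induction on $h$, the case $h=0$ being vacuous. Let $x_0,\dots,x_k$ be the path from the root to a leaf that always enters a largest subtree. Every subtree $\tau'$ hanging off this path has fewer than $2^{h-1}$ nodes. By induction, $P^0M_{\tau'}=P^1M_{\tau'}$, and this function is constant on $[a_{h-1}+1,\ell]$.

Let $\varphi_t$ be the indicator of the mark of $x_t$, multiplied by these functions for all subtrees hanging from $x_t$. Define $N^b_k=\varphi_k$ and $N^b_t=\varphi_t\cdot P^bN^b_{t+1}$. Then $L^b_\tau\approx_{\nu(|\tau|-k-1)}N^b_0$.

By Claim~\ref{clm:path} with $a=a_{h-1}$, each $N^0_t$ varies by a factor of at most $e^\nu$ on $[a_h,\ell]$. In particular $P^1N_t^0\approx_\nu P^0N_t^0$, and backward induction on $t$ gives $N^1_0\approx_{\nu k}N^0_0$. Obtain $M_\tau$ from $N^0_0$ by replacing its values on $[a_h,\ell]$ with $N^0_0(\ell)$. This costs one more factor of $e^\nu$.
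\end{proof}

\subsection{From trees to queries}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an algorithm that makes at most $Q=qD/(40B)\le D/2$ queries. All degrees and all padding edges are known in advance and do not depend on $b$. Call a query to a new position in the list of a core vertex a \emph{hit} if it returns a core vertex. The conditional probability of a hit is determined by the known degree and the earlier answers, and is at most $2B/D$. So the number of hits exceeds $q$ with probability at most $1/20$.

Outside this event, the algorithm can be simulated without knowing $b$ by at most $q$ \emph{core queries}. A core query names a core label and receives a uniform core neighbor that has not yet been returned for that label. Fix the coins of the simulation.

We compare the core queries with an ideal experiment that grows a forest. A label that has not occurred in an earlier core query or answer starts a new root. Its class is $1$ or uniform in $[2,\ell]$, according to the label set it belongs to. Each query creates a new child, whose class is drawn according to $P^b$, and returns a uniform unused label from the appropriate set.

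In the real experiment, reveal the random bijections only as needed. At most $2q$ vertices are ever labeled. Thus a uniform vertex of a given label set, or a uniform core neighbor of a given vertex, is already labeled with probability at most $2q/A$. As long as this does not happen, the two experiments can be coupled. Their transcripts are therefore at total variation distance $O(q^2/A)=o(1)$, where $o(1)$ refers to $\ell\to\infty$.

A transcript of the ideal experiment determines a marked forest with at most $2q$ nodes. Its probability is a factor independent of $b$, times the product over its trees $\tau$ of $L^b_\tau$ averaged over the class of the root. This holds although the queries are adaptive, since each query is determined by the preceding transcript. For $h=\lfloor\log_2(2q)\rfloor+1$ we have $a_h\le\ell/10$. By Claim~\ref{clm:tree}, the probabilities of the transcript for $b=0$ and $b=1$ agree up to a factor of $e^{4q\nu}=1+o(1)$.

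Hence $Q$ queries distinguish $G^0$ from $G^1$ with advantage at most $1/10+o(1)$. By Claim~\ref{clm:gap}, a $(1+\eps)$-approximation algorithm has advantage at least $1/3$. If its expected query complexity were at most $Q/100$ on all these graphs, then stopping it after $Q$ queries would leave an advantage of at least $1/3-1/50$, a contradiction. Finally,
\[
Q=\Omega\Big(\frac{q\,n}{\ell\,\alpha}\Big)=2^{\Omega(\eps^{-1/4})}\cdot\frac n\alpha.\qedhere
\]
\end{proof}

\end{document}
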